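\documentclass[a4paper,10pt]{article}
\usepackage[english]{babel}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\theoremstyle{definition}
\newtheorem{Def}{Definition}[section]
\newtheorem{Rmk}[Def]{Remark}
\newtheorem{Cond}[Def]{Condition}
\theoremstyle{plain}
\newtheorem{Prop}[Def]{Proposition}
\newtheorem{Thm}[Def]{Theorem}
\newtheorem{Lemma}[Def]{Lemma}
\newtheorem{Cor}[Def]{Corollary}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\Osc}{Osc}

\title{Multifractional Hermite processes: a short proof of the pointwise regularity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Loosveldt's theorem that, almost surely, the pointwise Hölder exponent of a multifractional Hermite process equals its Hurst function at every point. When all Gaussian coordinates but one are fixed, an increment of the process is a polynomial with an explicit deterministic leading coefficient. This observation replaces the approximation of increments by independent variables, and it removes the logarithmic loss in the lower bound for the oscillations. We also recover the uniform modulus of continuity, the law of iterated logarithm and the local asymptotic self-similarity. Finally, we obtain the conjectured dimension of the graph in every Wiener chaos.
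\end{abstract}

\section{Introduction}

The paths of fractional Brownian motion \cite{MVN} have the same Hölder exponent everywhere, namely the Hurst parameter. Multifractional Brownian motion \cite{PLV,BJR} was designed to let this exponent vary with time. Hermite processes, which arise in non-central limit theorems \cite{DM,Taqqu}, extend fractional Brownian motion in another direction, to Wiener chaoses of higher order. Loosveldt \cite{L} combined the two constructions as follows.

Fix $d\in\N^*$ and write $I_d$ for the $d$-fold Wiener--Itô integral with respect to a two-sided Brownian motion. For $h\in(\frac12,1)$ and $0\le a\le b$, put
\[
\alpha=\alpha(h):=\frac12-\frac{1-h}{d}\in\Big(0,\frac12\Big),\qquad
F_h(a,b)(\mathbf x):=\int_a^b\prod_{\ell=1}^d(s-x_\ell)_+^{\alpha-1}\,ds .
\]
Note that $d(\alpha-\frac12)+1=h$.

\begin{Def}
The \textit{generator} is the field $X_d(t,h):=I_d(F_h(0,t))$. Let $K\subset(\frac12,1)$ be compact and let $H:\R_+\to K$. The \textit{multifractional Hermite process} with Hurst function $H$ is
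\[ X(t):=X_d(t,H(t)),\qquad t\ge0. \]
\end{Def}

The central theorem of \cite{L} says that, almost surely, the Hölder exponent of $X$ at every $t_0$ is $H(t_0)$. Its difficult half is a lower bound for the oscillations, valid at all points simultaneously. For constant $H$, such a bound is due to Ayache \cite{A}, who wrote suitable increments as independent variables plus small remainders. The proof in \cite{L} develops this method, together with ideas from \cite{DL}. Each increment is cut into three pieces, each piece has its own estimates, and the independent pieces are arranged along a dyadic tree. Controlling the remainders costs a power of a logarithm.

We do not cut the increments. Up to normalization, let $\xi$ be the Brownian increment over $[a,b]$. Then $X(a)$ does not depend on $\xi$, while $X(b)$ is a polynomial of degree $d$ in $\xi$ whose leading coefficient is at least $(b-a)^{H(b)}$. A polynomial is small only near its roots. Hence, whatever the past, the increment is unlikely to be small (Proposition \ref{prop:key}). The lower bound for the oscillations follows by a union bound, and the lower half of the law of iterated logarithm follows from the same inequality.

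Several ingredients are classical. Successive conditioning is the usual way to exploit local nondeterminism of Gaussian processes \cite{Berman,MR}. Fixing all but finitely many Gaussian coordinates is the stratification method \cite{DLS}. Union bounds over a grid are standard in the study of Brownian irregularity, see \cite{Dv} for the Brownian form of our lower bound. Our upper bounds use ordinary chaining, which was developed for Wiener chaoses in \cite{VV}. More recently, local nondeterminism of Malliavin derivatives was used in \cite{LNNT} to show that Hermite processes have densities, and Moldavskaya \cite{M} proved that these densities are smooth. We use no result of \cite{A,L,LNNT,M}.

Section \ref{sec:prelim} states the results. Section \ref{sec:modulus} contains the upper bounds and Section \ref{sec:holder} the lower bound, which completes the proof of the main theorem. Sections \ref{sec:lil}, \ref{sec:lass} and \ref{sec:dim} derive the other main theorems of \cite{L} from the same tools.

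\section{Preliminaries, strategy and main results}\label{sec:prelim}

Enlarging $K$, we assume that it is an interval. The letter $C$ denotes a finite constant which may change from line to line, $\|\cdot\|_q$ is the norm of $L^q(\Omega)$, and $N$ is a standard normal variable. We use the following textbook facts, see \cite{Janson,Nualart} for the first three and \cite{Tudor} for the last.
\begin{itemize}
\item \textit{Isometry.} For symmetric $F\in L^2(\R^d)$, $\|I_d(F)\|_2^2=d!\,\|F\|^2$.
\item \textit{Itô's product formula.} Let $g_1,\dots,g_m$ be orthonormal in $L^2(\R)$ and let $n_1+\dots+n_m=d$. Then $I_d$ maps the symmetrization of $\bigotimes_i g_i^{\otimes n_i}$ to $\prod_i\mathrm{He}_{n_i}(I_1(g_i))$, where $\mathrm{He}_n$ is the monic Hermite polynomial of degree $n$.
\item \textit{Hypercontractivity.} If $U$ lies in the $d$th chaos and $q\ge2$, then $\|U\|_q\le q^{d/2}\|U\|_2$. By Markov's inequality,
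\begin{equation}\label{eq:tail}
\PP\big(|U|>e\,q^{d/2}\|U\|_2\big)\le e^{-q}.
\end{equation}
\item For fixed $h$, the Hermite process $X_d(\cdot,h)$ is $h$-self-similar and has stationary increments.
\end{itemize}
For a closed subspace $W$ of $L^2(\R)$, let $\F(W)$ be the completed $\sigma$-algebra generated by $\{I_1(g):g\in W\}$, and let $\F_t:=\F(L^2(-\infty,t))$. The kernel $F_h(0,t)$ vanishes outside $(-\infty,t]^d$, so $X_d(t,h)$ and $X(t)$ are $\F_t$-measurable.

We begin with the basic variance estimate. The argument is that of \cite[Proposition 2.2]{L}.

\begin{Prop}\label{prop:L2}
For each $T>0$ there is $C$ such that, for $s,t\in[0,T]$ and $h,k\in K$,
\[ \|X_d(t,h)-X_d(s,k)\|_2\le C\big(|t-s|^h+|h-k|\big). \]
\end{Prop}

\begin{proof}
Let $\beta$ be Euler's Beta function. We have
\[ \int_\R(u-x)_+^{\alpha-1}(v-x)_+^{\alpha-1}\,dx=\beta(\alpha,1-2\alpha)\,|u-v|^{2\alpha-1}, \]
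so $\|F_h(a,b)\|^2=\beta(\alpha,1-2\alpha)^d\,(b-a)^{2h}/(h(2h-1))$. This settles the case $k=h$. Now choose $h_-<\min K$ and $h_+>\max K$ in $(\frac12,1)$. For $y>0$ and $h\in K$,
\[ |\partial_h\, y^{\alpha(h)-1}|=d^{-1}|\log y|\,y^{\alpha(h)-1}\le C\big(y^{\alpha(h_-)-1}+y^{\alpha(h_+)-1}\big). \]
Taking $y=\prod_\ell(u-x_\ell)_+$ and integrating in $u$ gives the pointwise bound
\[ |F_h(0,s)-F_k(0,s)|\le C|h-k|\,\big(F_{h_-}(0,T)+F_{h_+}(0,T)\big). \]
The isometry and the triangle inequality finish the proof.
\end{proof}

By hypercontractivity and Kolmogorov's criterion, $X_d$ has a continuous modification on $\R_+\times K$. We always work with it.

Write $\Osc(f,I):=\sup_{s,t\in I}|f(t)-f(s)|$ and $J(t_0,r):=[t_0-r,t_0+r]\cap\R_+$. The \textit{pointwise Hölder exponent} $h_f(t_0)$ is the supremum of the $\theta\in(0,1)$ such that $\Osc(f,J(t_0,r))=O(r^\theta)$ as $r\to0^+$. Compact intervals $I\subset\R_+$ are assumed to have positive length, and $\underline H(I):=\inf_IH$.

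\begin{Cond}\label{cond}
As in \cite{L}, we consider the following assumptions.
\begin{enumerate}[(a)]
\item On every compact interval $I$, the function $H$ is Hölder continuous of some order $\gamma>\underline H(I)$.
\item For every $t_0\ge0$ there is $\gamma>H(t_0)$ such that $|H(t)-H(t_0)|=O(|t-t_0|^\gamma)$ as $t\to t_0$.
\end{enumerate}
\end{Cond}

A third condition (c) in \cite{L} asks for Hölder continuity of some order $\gamma>H(t_0)$ on an interval around each $t_0$. It implies (b), and we shall not need it. Under (b), we have $|H(t)-H(t_0)|\log r^{-1}\to0$ uniformly in $t\in J(t_0,r)$, that is,
\begin{equation}\label{eq:power}
r^{H(t)}=(1+o(1))\,r^{H(t_0)}\quad\text{uniformly in }t\in J(t_0,r),\text{ as }r\to0^+.
\end{equation}

The first result is \cite[Theorem 2.9]{L}.

\begin{Thm}\label{thm:modulus}
Under Condition \ref{cond} (a), almost surely, for every compact interval $I$,
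\[ \limsup_{r\to0^+}\frac{\sup_{t_0\in I}\Osc(X,J(t_0,r)\cap I)}{r^{\underline H(I)}(\log r^{-1})^{d/2}}<\infty. \]
\end{Thm}

The main theorem is the following.

\begin{Thm}\label{thm:main}
Under Condition \ref{cond} (b), almost surely, for every $t_0\ge0$, we have $h_X(t_0)=H(t_0)$ and
\begin{equation}\label{eq:lower}
\limsup_{r\to0^+}\frac{\Osc(X,J(t_0,r))}{r^{H(t_0)}}\ge\frac{(8d)^{-d}}{3}.
\end{equation}
\end{Thm}

It contains \cite[Theorems 2.10 and 4.1]{L}. In the second of these, the denominator carries the additional factor $(\log r^{-1})^{-d^2H(t_0)/(2(1-H(t_0)))}$.

The next two statements are \cite[Theorems 2.11 and 2.13]{L}, with (c) weakened to (b).

\begin{Thm}\label{thm:lil}
Under Condition \ref{cond} (b), almost surely, for Lebesgue almost every $t_0\ge0$,
\[ 0<\limsup_{r\to0^+}\frac{\Osc(X,J(t_0,r))}{r^{H(t_0)}(\log\log r^{-1})^{d/2}}<\infty. \]
\end{Thm}

\begin{Thm}\label{thm:lass}
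Under Condition \ref{cond} (b), for all $t_0\ge0$ and $A>0$, the process
\[ \big\{\varepsilon^{-H(t_0)}\big(X(t_0+\varepsilon t)-X(t_0)\big)\big\}_{t\in[0,A]} \]
converges in law in $C([0,A],\R)$ to $X_d(\cdot,H(t_0))$ as $\varepsilon\to0^+$.
\end{Thm}

Finally, let $\mathcal G(I):=\{(t,X(t)):t\in I\}$, and write $\dim_{\mathcal H}$ and $\dim_{\mathcal B}$ for the Hausdorff and box-counting dimensions.

\begin{Thm}\label{thm:dim}
Under Condition \ref{cond} (a), for every compact interval $I$, almost surely,
\[ \dim_{\mathcal H}\mathcal G(I)=\dim_{\mathcal B}\mathcal G(I)=2-\underline H(I). \]
\end{Thm}

This equality is proved for $d\le2$ in \cite[Theorems 2.17 and 2.18]{L}. For $d\ge3$ it is conjectured there, and the lower bound obtained is $1+(1-\underline H(I))/d$. When $H$ is constant, it can also be deduced from the density theorem of \cite{M}.

\section{Uniform modulus of continuity}\label{sec:modulus}

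All our upper bounds come from one chaining lemma. Here $|z|$ is the maximum norm.

\begin{Lemma}\label{lem:chain}
Let $m\in\{1,2\}$. Let $Y$ be a continuous field on $[0,1]^m$ in the $d$th chaos, with $\|Y(z)-Y(z')\|_2\le|z-z'|^{1/2}$. For each $p\ge2$, outside an event of probability at most $Ce^{-p}$, we have, for all $z,z'$ and all integers $j\ge0$,
\[ |Y(z)-Y(z')|\le C(p+j)^{d/2}\big(\|Y(z)-Y(z')\|_2+2^{-j}\big). \]
The constant $C$ depends only on $d$.
\end{Lemma}

\begin{proof}
The grids $G_j:=\{0,4^{-j},2\cdot4^{-j},\dots,1\}^m$ are nested, and $G_j$ contains at most $16\cdot256^j$ pairs of points. Since $256<e^7$, \eqref{eq:tail} shows that, outside an event of probability at most $Ce^{-p}$,
\[ |Y(w)-Y(w')|\le e\,(p+7j)^{d/2}\|Y(w)-Y(w')\|_2\quad\text{for all }j\text{ and }w,w'\in G_j. \]
Let $z_j$ be a point of $G_j$ nearest to $z$, so that $\|Y(z)-Y(z_j)\|_2\le2^{-j}$. By continuity,
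\[ |Y(z)-Y(z_j)|\le\sum_{i\ge j}|Y(z_{i+1})-Y(z_i)|\le\sum_{i\ge j}e\,(p+7i+7)^{d/2}\,2^{1-i}\le C(p+j)^{d/2}2^{-j}. \]
The same holds for $z'$. It remains to add
\[ |Y(z_j)-Y(z'_j)|\le e\,(p+7j)^{d/2}\big(\|Y(z)-Y(z')\|_2+2^{1-j}\big).\qedhere \]
\end{proof}

\begin{Prop}\label{prop:upper}
Almost surely, for each $T>0$ there is a finite random $C$ with the following property. If $0<\eta\le\frac12$, and if $s,t\in[0,T]$ and $h,k\in K$ satisfy $|t-s|^h\le\eta$ and $|h-k|\le\eta$, then
\[ |X_d(t,h)-X_d(s,k)|\le C\eta\,(\log\eta^{-1})^{d/2}. \]
\end{Prop}

\begin{proof}
It suffices to treat integer $T$. By Proposition \ref{prop:L2}, Lemma \ref{lem:chain} applies to a constant multiple of $X_d$, once $[0,T]\times K$ is parametrized affinely by $[0,1]^2$. Almost surely its conclusion holds for some integer $p$. Take $j=\lceil\log_2\eta^{-1}\rceil$ and use Proposition \ref{prop:L2} again.
\end{proof}

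\begin{proof}[Proof of Theorem \ref{thm:modulus}]
Let $\eta=(2r)^{\underline H(I)}$. For small $r$ and $s,t\in I$ with $|t-s|\le2r$, we have $|t-s|^{H(t)}\le\eta$ and, by (a), $|H(t)-H(s)|\le\eta$. Apply Proposition \ref{prop:upper}.
\end{proof}

\begin{Cor}\label{cor:freeze}
Under Condition \ref{cond} (b), almost surely, for every $t_0\ge0$, as $r\to0^+$,
\begin{align}
\Osc(X,J(t_0,r))&=O\big(r^{H(t_0)}(\log r^{-1})^{d/2}\big),\label{eq:pointupper}\\
\sup_{t\in J(t_0,r)}|X(t)-X_d(t,H(t_0))|&=o\big(r^{H(t_0)}\big).\label{eq:freeze}
\end{align}
\end{Cor}

\begin{proof}
For small $r$ and $t\in J(t_0,r)$, we have $|H(t)-H(t_0)|\le Cr^\gamma\le r^{H(t_0)}$. Apply Proposition \ref{prop:upper} to $(t_0,H(t_0))$ and $(t,H(t))$ with $\eta=r^{H(t_0)}$ to get \eqref{eq:pointupper}. Apply it to $(t,H(t_0))$ and $(t,H(t))$ with $\eta=Cr^\gamma$ to get \eqref{eq:freeze}.
\end{proof}

\section{Pointwise Hölder exponent}\label{sec:holder}

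We first record how a multiple integral depends on a single Gaussian coordinate.

\begin{Lemma}\label{lem:poly}
Let $W$ be a closed subspace of $L^2(\R)$, let $g\perp W$ be a unit vector, and let $F\in(\R g\oplus W)^{\otimes d}$ be symmetric. Then $\xi:=I_1(g)$ is standard normal and independent of $\F(W)$, and
\[ I_d(F)=\langle F,g^{\otimes d}\rangle\,\xi^d+\sum_{k<d}A_k\,\xi^k \]
with $\F(W)$-measurable coefficients $A_k$.
\end{Lemma}

\begin{proof}
Orthogonal Wiener integrals are independent. Expand $F$ using $g$ and an orthonormal basis of $W$, and group the terms according to the number $k$ of factors $g$. Itô's product formula and the isometry give $I_d(F)=\sum_{k=0}^d\mathrm{He}_k(\xi)\,I_{d-k}(G_k)$, where $G_k\in W^{\otimes(d-k)}$ and $G_d=\langle F,g^{\otimes d}\rangle$. Each $I_{d-k}(G_k)$ is $\F(W)$-measurable.
\end{proof}

The next inequality is the heart of the paper. It needs no regularity of $H$.

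\begin{Prop}\label{prop:key}
For $0\le a<b$ and $y\ge0$,
\begin{equation}\label{eq:key}
\PP\big(|X(b)-X(a)|\le(b-a)^{H(b)}y^d\ \big|\ \F_a\big)\le\PP(|N|\le dy).
\end{equation}
Consequently, if the intervals $[a_i,b_i]$, $1\le i\le n$, have disjoint interiors and $y_i\ge0$, then
\begin{equation}\label{eq:product}
\PP\big(|X(b_i)-X(a_i)|\le(b_i-a_i)^{H(b_i)}y_i^d\text{ for all }i\big)\le\prod_{i=1}^n\PP(|N|\le dy_i).
\end{equation}
\end{Prop}

\begin{proof}
Put $h=H(b)$, $g=(b-a)^{-1/2}\one_{[a,b]}$ and $W=g^\perp$. Then $\F_a\subset\F(W)$, so $X(a)$ is $\F(W)$-measurable. By Lemma \ref{lem:poly}, $X(b)-X(a)$ is a polynomial in $\xi=I_1(g)$ with $\F(W)$-measurable coefficients. Its leading coefficient is
\[ \kappa=\langle F_h(0,b),g^{\otimes d}\rangle=\int_a^b\Big(\frac{(s-a)^\alpha}{\alpha\sqrt{b-a}}\Big)^d ds=\frac{(b-a)^h}{\alpha^d(\alpha d+1)}\ge(b-a)^h, \]
because $\alpha^d(\alpha d+1)\le2^{-d}(\frac d2+1)\le1$.

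Condition on $\F(W)$. The polynomial is now a fixed one, say $\kappa\prod_{k=1}^d(\xi-z_k)$ with $z_k\in\mathbb C$, and $\xi$ is still standard normal. On the event in \eqref{eq:key}, we have $|\xi-\operatorname{Re}z_k|\le y$ for some $k$. This confines $\xi$ to a set of Lebesgue measure at most $2dy$. Among such sets, $[-dy,dy]$ has the largest Gaussian measure. This proves \eqref{eq:key} with $\F(W)$ in place of $\F_a$, hence \eqref{eq:key} itself.

For \eqref{eq:product}, number the intervals from left to right. The first $n-1$ events belong to $\F_{a_n}$, so \eqref{eq:key} and induction apply.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $c:=(8d)^{-d}$ and call an interval $[a,b]$ \textit{flat} if $|X(b)-X(a)|\le c\,(b-a)^{H(b)}$. Since $\PP(|N|\le\frac18)\le\frac18$, \eqref{eq:product} shows that $n$ given intervals with disjoint interiors are all flat with probability at most $8^{-n}$.

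To each $t\in4^{-n}\N\cap[0,n]$ attach the $n$ intervals
\[ [t+2^{-m},\,t+2^{1-m}],\qquad n<m\le2n. \]
The series $\sum_n(n4^n+1)\,8^{-n}$ converges. By the Borel--Cantelli lemma, almost surely, for all large $n$, every such $t$ has an attached interval which is not flat.

Work on this event and let $t_0\ge0$. For large $n$, pick $t\in4^{-n}\N\cap[t_0,t_0+4^{-n})$ and an attached interval $[a,b]$ which is not flat. Its length is $2^{-m}$ with $n<m\le2n$. As $4^{-n}\le2^{-m}$, it lies in $J(t_0,r)$ with $r=3\cdot2^{-m}$. By \eqref{eq:power},
\[ \Osc(X,J(t_0,r))\ge c\,(r/3)^{H(b)}\ge\frac c3\,(1+o(1))\,r^{H(t_0)}. \]
Since $r\to0$ as $n\to\infty$, this is \eqref{eq:lower}, and it gives $h_X(t_0)\le H(t_0)$. The reverse inequality follows from \eqref{eq:pointupper}.
\end{proof}

\begin{Rmk}
For the Rosenblatt process ($d=2$ and $H$ constant), \eqref{eq:lower} gives the positivity of the upper limit at slow points, which was left open in \cite{DL}.
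\end{Rmk}

\begin{Rmk}
Another choice of intervals gives a bound at all small scales. For $t\in2^{-n}\N\cap[0,n]$, cut $[t,t+2^{-n}]$ into $n$ equal parts. As above, almost surely, for all large $n$ and all such $t$, one part is not flat. If $2^{1-n}\le r<2^{2-n}$ and $r$ is small, then $J(t_0,r)$ contains one of the intervals $[t,t+2^{-n}]$, and its parts have length at least $r/(8\log r^{-1})$. Hence, under (b), almost surely, for every $t_0$,
\[ \liminf_{r\to0^+}\frac{\Osc(X,J(t_0,r))}{(r/\log r^{-1})^{H(t_0)}}\ge\frac c8. \]
For constant $H$, this improves the logarithmic factor in \cite[Theorem 1.1]{A}.
\end{Rmk}

\section{Law of iterated logarithm}\label{sec:lil}

\begin{proof}[Proof of Theorem \ref{thm:lil}]
Under (b), $H$ and $X$ are continuous, so the upper limit is jointly measurable in $(t_0,\omega)$. By Fubini's theorem, it suffices to prove that both inequalities hold almost surely at a fixed $t_0$. Put $h=H(t_0)$.

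Parametrize $J(t_0,2^{-n})$ affinely by $[0,1]$. By Proposition \ref{prop:L2}, Lemma \ref{lem:chain} applies to $C^{-1}2^{nh}X_d(\cdot,h)$, with $C$ independent of $n$. Take $j=0$ and $p=2\log n$, for $n\ge3$. Outside an event of probability at most $Cn^{-2}$,
\[ \Osc\big(X_d(\cdot,h),J(t_0,2^{-n})\big)\le C\,2^{-nh}(\log n)^{d/2}. \]
The Borel--Cantelli lemma, \eqref{eq:freeze} and the monotonicity of the oscillation in $r$ show that the upper limit is finite.

For its positivity, apply \eqref{eq:product} to the intervals $[a_m,b_m]=[t_0+2^{-m},t_0+2^{1-m}]$ with $y_m=d^{-1}\sqrt{\log m}$. The probability $\PP(|N|>\sqrt{\log m})$ is of order $(m\log m)^{-1/2}$, which is not summable. Therefore $\prod_{m\ge n}\PP(|N|\le dy_m)=0$ for every $n$. So, almost surely, for infinitely many $m$,
\[ |X(b_m)-X(a_m)|>d^{-d}\,2^{-mH(b_m)}(\log m)^{d/2}. \]
We conclude by taking $r=2^{1-m}$ and using \eqref{eq:power}.
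\end{proof}

\section{Local asymptotic self-similarity}\label{sec:lass}

\begin{proof}[Proof of Theorem \ref{thm:lass}]
Put $h=H(t_0)$. By \eqref{eq:freeze}, almost surely and uniformly in $t\in[0,A]$,
\[ \varepsilon^{-h}\big(X(t_0+\varepsilon t)-X(t_0)\big)=\varepsilon^{-h}\big(X_d(t_0+\varepsilon t,h)-X_d(t_0,h)\big)+o(1). \]
For every $\varepsilon$, the first term on the right has the law of $X_d(\cdot,h)$, by self-similarity and stationarity of increments. Slutsky's lemma in $C([0,A],\R)$ gives the result.
\end{proof}

\section{Fractal dimensions of the graph}\label{sec:dim}

Inequality \eqref{eq:key} bounds the probability that a normalized increment is smaller than $x$ by $Cx^{1/d}$. The exact dimension calls for the bound $Cx$. We obtain it by leaving $d+1$ Gaussian coordinates free instead of one, chosen so that no mixed term appears.

\begin{Lemma}\label{lem:vdc}
Let $P_1,\dots,P_{d+1}$ be real monic polynomials of degree $d$, and let $N_1,\dots,N_{d+1}$ be independent $\mathcal N(0,\sigma^2)$ variables. Then $\sum_jP_j(N_j)$ has a density bounded by a constant depending only on $d$ and $\sigma$.
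\end{Lemma}

\begin{proof}
Since $P_j^{(d)}=d!$, van der Corput's lemma \cite[Chapter VIII, Proposition 2]{Stein} gives $|\int_u^ve^{i\lambda P_j(x)}dx|\le C_d|\lambda|^{-1/d}$ for all $u<v$. Integrating by parts against the Gaussian density, we get $|\E\, e^{i\lambda P_j(N_j)}|\le C|\lambda|^{-1/d}$. The characteristic function of the sum is thus bounded by $\min(1,C|\lambda|^{-1-1/d})$, and Fourier inversion applies.
\end{proof}

\begin{Prop}\label{prop:small}
There is $C$, depending only on $d$ and $K$, such that, for $0\le a<b$ and $x>0$,
\[ \PP\big(|X(b)-X(a)|\le x\big)\le C\,x\,(b-a)^{-H(b)}. \]
\end{Prop}

\begin{proof}
Put $h=H(b)$, $n=d+1$, $\delta=(b-a)/n$ and $a_i=a+i\delta$. For $1\le i\le n$, define
\[ u_i(v):=\frac{\delta^{\alpha-1/2}}{\beta(\alpha,1-\alpha)}\Big((v-a_{i-1})_+^{-\alpha}-(v-a_i)_+^{-\alpha}\Big)\one_{\{v\le b\}}. \]
These functions vanish outside $[a,b]$ and are square integrable, since $\alpha<\frac12$. They are linearly independent, because $u_i$ vanishes to the left of $a_{i-1}$ and is positive on $(a_{i-1},a_i)$. By scaling, their Gram matrix $\Gamma$ depends only on $d$ and $h$. It is continuous in $h$ by dominated convergence, so its eigenvalues lie in an interval $[C^{-1},C]$ depending only on $d$ and $K$. The Beta integral gives
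\begin{equation}\label{eq:abel}
\int_\R(s-v)_+^{\alpha-1}u_i(v)\,dv=\delta^{\alpha-1/2}\,\one_{(a_{i-1},a_i]}(s),\qquad s\le b.
\end{equation}

Let $V$ be the span of the $u_i$ and let $W=V^\perp$, so that $\F_a\subset\F(W)$. Let $(g_i)$ be the basis of $V$ dual to $(u_i)$. The vector $(\xi_i):=(I_1(g_i))$ is independent of $\F(W)$, and it is centred Gaussian with covariance $\Gamma^{-1}$.

Put $F_i:=F_h(a_{i-1},a_i)$. By \eqref{eq:abel}, integrating any one variable of $F_i$ against $u_k$ gives zero when $k\ne i$. (Fubini's theorem applies because the integrand defining $F_i$ is nonnegative and $F_i\in L^2$.) Hence $F_i\in E_i^{\otimes d}$, where
\[ E_i:=\{u_k:k\ne i\}^\perp=\R g_i\oplus W. \]
By Lemma \ref{lem:poly}, $I_d(F_i)$ is a polynomial in $\xi_i$ alone, with $\F(W)$-measurable coefficients. The orthogonal projection of $u_i$ on $E_i$ is $g_i/\|g_i\|^2$. So, by \eqref{eq:abel}, the coefficient of $\xi_i^d$ is
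\[ \big\langle F_i,(g_i/\|g_i\|^2)^{\otimes d}\big\rangle=\langle F_i,u_i^{\otimes d}\rangle=\delta^{1+d(\alpha-1/2)}=\delta^h. \]
Now $X(b)-X(a)-\sum_iI_d(F_i)=X_d(a,h)-X(a)$ is $\F_a$-measurable. Therefore
\[ X(b)-X(a)=\delta^h\sum_{i=1}^nP_i(\xi_i), \]
where the $P_i$ are monic of degree $d$ with $\F(W)$-measurable coefficients.

By the bounds on $\Gamma$, the density of $(\xi_i)$ is at most $C$ times that of $n$ independent $\mathcal N(0,\sigma^2)$ variables, with $C$ and $\sigma$ depending only on $d$ and $K$. Conditioning on $\F(W)$ and applying Lemma \ref{lem:vdc}, we get $\PP(|X(b)-X(a)|\le x)\le Cx\,\delta^{-h}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:dim}]
By Theorem \ref{thm:modulus}, $X$ is Hölder continuous on $I$ of every order less than $\underline H(I)$. So the upper box-counting dimension of $\mathcal G(I)$ is at most $2-\underline H(I)$, see \cite[Corollary 11.2]{Falconer}. It remains to bound the Hausdorff dimension from below, which we do by the usual energy method.

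Fix $1<\theta<2-\underline H(I)$. As $H$ is continuous, there is a compact interval $I'\subset I$, of positive length at most $1$, such that $\bar h:=\max_{I'}H<2-\theta$. For $a<b$ in $I'$, put $r=b-a$ and $D=|X(b)-X(a)|$. By Proposition \ref{prop:small},
\[ \E\big[(r^2+D^2)^{-\theta/2}\big]\le\sum_{k\ge0}(2^kr)^{-\theta}\,\PP(D\le2^{k+1}r)\le C\,r^{1-\theta-\bar h}. \]
The exponent exceeds $-1$, so this bound is integrable in $(a,b)$ over $I'\times I'$. Thus the image of Lebesgue measure on $I'$ under $t\mapsto(t,X(t))$ almost surely has finite $\theta$-energy. This implies $\dim_{\mathcal H}\mathcal G(I)\ge\theta$, see \cite[Theorem 4.13]{Falconer}. Let $\theta$ increase to $2-\underline H(I)$ along a sequence.
\end{proof}

\end{document}
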